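\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\def\l{\lambda}
\def\e{\varepsilon}
\def\O{\Omega}
\def\p{\partial}

\begin{document}
\title[Solution sets of global bifurcation problems]{The Solution Sets of Global Bifurcation Problems for Fredholm Operators}
\author{Claude}
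\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines which sets can be the set of non-trivial solutions of an equation $\F(\l,u)=0$ whose linearization at $u=0$ is a given continuous path of Fredholm operators of index zero. First, it shows that the solution set, completed with the unit eigenvectors, carries an integer valued winding functional whose boundary is prescribed by the parity. This contains the global theorem of L\'opez-G\'omez and Sampedro, and it yields Dancer's unilateral alternative for Fredholm maps in arbitrary Banach spaces. Then it proves the converse: every boundedly compact set carrying such a functional is exactly the solution set of some completely continuous perturbation of the linear problem. Nothing is assumed on the spaces, on the spectrum, or on the dimension of the kernels. An example built on a solenoid shows that the new condition is strictly stronger than all sum formulas for the parities, even for smooth maps in finite dimension.
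\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $U$ and $V$ be real Banach spaces and consider an equation $\F(\l,u)=0$, where $\F(\l,u)=\LL(\l)u+o(\|u\|)$ and $\LL$ is a continuous path of Fredholm operators of index zero. Global bifurcation theory infers from $\LL$ properties of the set $S(\F)$ of solutions with $u\neq0$. Its starting point is the alternative of Rabinowitz \cite{Ra}, which Nirenberg \cite{Ni}, Ize \cite{Iz} and Magnus \cite{Ma} refined into a sum formula. The theory was extended to Fredholm maps in \cite{FPR,PR,LGMC}. In the form given by L\'opez-G\'omez and Sampedro \cite[Th.~5.9]{LS}, the global theorem says that the parities of the spectral intervals met by a bounded component add up to zero.

At a geometrically simple eigenvalue one can separate the two directions of bifurcation. For compact perturbations of the identity, Dancer \cite{Da74,Da02} proved that, if the index changes, either both halves are unbounded or they meet again. For Fredholm maps, a weaker alternative of L\'opez-G\'omez \cite{LG} was obtained by Shi and Wang \cite{SW} when the norm of $U$ is differentiable. In \cite[Ths.~9.4, 9.5]{LS} it is obtained when either $U$ is compactly embedded in $V$ and the nonlinearity extends continuously to $\R\times V$, or the eigenvalue is algebraically simple and $U$ admits a $\mc C^1$ functional comparable to the norm. Related results can be found in \cite{DF,LS2}.

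These theorems give necessary conditions, expressed through connectedness. Connectedness cannot be replaced by path-connectedness, as Toland \cite{To} showed by prescribing pathological solution sets for $U=\R$. This leaves the question of which sets actually occur. The present paper answers it.

The first part improves the global theorem. Let $\widehat S$ be obtained from $S=S(\F)$ by writing $u$ in polar coordinates and attaching, at radius zero, the set $E$ of unit eigenpairs of $\LL$. The parity defines an integer $\PP(h)$ for every compactly supported continuous $h:E\to\Z$. Theorem \ref{th:global} assigns to every continuous $g$ from $\widehat S$ to the unit circle, equal to $1$ on $E$ and outside a compact set, an integer $w(g)$ such that
\begin{equation}\label{eq:intro}
w(g_1g_2)=w(g_1)+w(g_2),\qquad w(e^{2\pi i f})=\PP(f|_E).
\end{equation}
Such a $w$ is called a \emph{flow}. It behaves like the winding number of $g$ along a system of oriented curves ending at the eigenvectors, although $S$ may contain no curve. Characteristic functions $f$ give a sum formula which contains \cite[Th.~5.9]{LS} and distinguishes the directions of bifurcation (Corollary \ref{co:sum}). It gives Dancer's alternative for Fredholm maps with no compact embedding, smooth norm or properness (Theorem \ref{th:uni}).

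The second part shows that no further improvement is possible. By Theorem \ref{th:conv}, for every path $\LL$ between any two Banach spaces,
\begin{quote}
\emph{a set $S$ is the set of non-trivial solutions of an admissible map with linear part $\LL$, proper on closed bounded sets, if and only if $\widehat S$ is boundedly compact and carries a flow.}
\end{quote}
The admissible maps include the $\mc C^1$ Fredholm maps of \cite{LS} and the semilinear maps of \cite{Ra}. The map constructed in the converse is semilinear. In general it cannot be $\mc C^1$, because $S$ may contain a Hilbert cube, whereas zero sets of $\mc C^1$ Fredholm maps are locally finite dimensional. In finite dimension and with simple eigenvalues, the same condition characterizes the solution sets of $\mc C^\infty$ maps (Theorem \ref{th:smooth}). Proposition \ref{pr:sol} exhibits a set which is compatible with all the alternatives and sum formulas above, but is not a solution set.

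Several ideas are borrowed. Adjoining a scalar equation to obtain a problem of index zero goes back to Ize \cite{Iz}. Its cohomological use is due to Alexander and Yorke \cite{AY} and to Fitzpatrick, Massab\`o and Pejsachowicz \cite{FMP}. Benevieri, Calamai, Furi and Pera \cite{BCFP} proved, for simple eigenvalues in Hilbert spaces, that opposite eigenvectors contribute equally to the degree. A flow is an elementary counterpart of the virtual fundamental classes of symplectic topology (see Pardon \cite{Pa}), and the special role of solenoids is well known in shape theory \cite{KM}. Nonlinearities which prevent bifurcation when the linear invariants vanish were constructed in \cite{Iz88,ELG,FP}; the first of these papers uses obstruction theory, as is done here. The characterization of the solution sets seems to be new.

The paper is arranged as follows. Section \ref{s2} introduces flows and Section \ref{s3} gathers the topological tools. Sections \ref{s4} and \ref{s5} prove the global and the unilateral theorems. Section \ref{s6} proves the converse. Section \ref{s7} treats smooth maps and the solenoid.

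We write $\Phi_0(U,V)$ for the Fredholm operators of index zero, $GL(U,V)$ for the isomorphisms, $\Sp$ for the unit sphere of $U\neq\{0\}$, and $\T$ for the unit circle of $\mathbb C$. The principal argument is denoted by $\Arg$, and $\mc C_c$ stands for continuous functions with compact support. Homology is singular, with integer coefficients unless otherwise indicated.

\section{Parity, directions and flows}\label{s2}

\noindent Fix $\LL\in\mc C(\R,\Phi_0(U,V))$ and let $\Sigma:=\{\l:\LL(\l)\notin GL(U,V)\}$ be its generalized spectrum. It is closed, but it need not be discrete.

\begin{lemma}\label{le:par}
There is $M\in\mc C(\R,GL(U,V))$ such that, for $\l$ in any bounded interval, the ranges of $M(\l)-\LL(\l)$ lie in a fixed finite dimensional subspace of $V$.
\end{lemma}

\begin{proof}
Take a locally finite partition of $\R$ into intervals $[s_j,s_{j+1}]$, $j\in\Z$, and finite rank operators $J_j$ such that $\LL+J_j$ is invertible on $[s_j,s_{j+1}]$. On this interval set $M:=A_j(\LL+J_j)$, where $A_0=I$ and the remaining $A_j\in GL(V)$ are determined by the continuity of $M$. By induction, every $A_j-I$ has finite rank. Since $M-\LL=(A_j-I)\LL+A_jJ_j$, the lemma follows.
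\end{proof}

Thus $M^{-1}\LL=I-C$, with $C(\l)$ compact. For $\l\notin\Sigma$, let $\e(\l)=\pm1$ be the Leray--Schauder index of $I-C(\l)$. Then $\e(a)\e(b)$ is the parity of $\LL$ on $[a,b]$ in the sense of \cite{FP}. So $\e$ is independent of $M$ up to a global sign, which will be immaterial. For an isolated $\l_0\in\Sigma$ we put
\[
\PP(\l_0):=\tfrac12\big(\e(\l_0+)-\e(\l_0-)\big)\in\{-1,0,1\}.
\]
When the algebraic multiplicity $\chi[\LL,\l_0]$ is defined and finite, $\PP(\l_0)\neq0$ means that it is odd \cite{LG,LS}.

To keep track of directions, set $X:=\R\times[0,\infty)\times\Sp$. We identify $Y:=\R\times(U\setminus\{0\})$ with $\{(\l,r,v)\in X:r>0\}$ through $u=rv$, and write
\[
E:=\{(\l,0,v)\in X:\LL(\l)v=0\},\qquad \widehat S:=S\cup E\quad\text{for } S\subset Y.
\]
A subset of $X$ is \emph{boundedly compact} if every bounded sequence in it has a subsequence converging in it. Fredholm operators are proper on closed bounded sets. Hence, if $\l_j$ is bounded, $v_j\in\Sp$ and $\LL(\l_j)v_j\to0$, a subsequence of $(\l_j,0,v_j)$ converges to a point of $E$. In particular, $E$ is boundedly compact.

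Let $h\in\mc C_c(E,\Z)$. The integer
\[
m_h(\l):=h(\l,0,v)+h(\l,0,-v),\qquad \l\in\Sigma,
\]
does not depend on the unit eigenvector $v$, because projective spaces are connected. As $E\to\Sigma$ is a proper surjection, $m_h\in\mc C_c(\Sigma,\Z)$. Cover its support by finitely many disjoint intervals $[a_j,b_j]$, with $a_j,b_j\notin\Sigma$, such that $m_h$ equals a constant $m_j$ on $\Sigma\cap[a_j,b_j]$. Then
\begin{equation}\label{eq:P}
\PP(h):=\sum_j m_j\,\frac{\e(b_j)-\e(a_j)}{2}
\end{equation}
does not depend on the cover, since $\e$ is locally constant, and it is additive in $h$. If $\Sigma$ is discrete, $\PP(h)=\sum_{\l\in\Sigma}m_h(\l)\PP(\l)$.

\begin{definition}
Suppose that $\widehat S$ is locally compact. Let $\mc G(\widehat S)$ be the multiplicative group of the continuous maps $g:\widehat S\to\T$ which equal $1$ on $E$ and outside a compact set. A flow on $\widehat S$ is a homomorphism $w:\mc G(\widehat S)\to\Z$ such that
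\begin{equation}\label{eq:flow}
w(e^{2\pi i f})=\PP(f|_E)\quad\text{for all } f\in\mc C_c(\widehat S,\R)\text{ with } f(E)\subset\Z.
\end{equation}
\end{definition}

A continuous map $\F:\R\times U\to V$ is called \emph{admissible} if:
\begin{enumerate}
\item[(F1)] $\F(\l,u)=\LL(\l)u+o(\|u\|)$ as $u\to0$, uniformly for bounded $\l$.
\item[(F2)] $\F=\mf P(\l)(\F_1+\F_2)$, where $\mf P\in\mc C(\R,GL(V))$, $\F_1$ is of class $\mc C^1$ with $D_u\F_1\in\Phi_0(U,V)$ everywhere, and $\F_2$ is continuous and locally compact.
\end{enumerate}
We put $S(\F):=\F^{-1}(0)\cap Y$. The maps of \cite[Sect.~5]{LS} are admissible, with $\mf P=I$ and $\F_2=0$. By Lemma \ref{le:par}, so are the \emph{semilinear} maps $\LL(\l)u+\mf N(\l,u)$ which satisfy (F1) with $\mf N$ completely continuous. The latter are proper on closed bounded sets.

\section{Topological degree and the class of a zero set}\label{s3}

\subsection{The degree}
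We use the degree of Benevieri and Furi \cite{BF,BCF}. It applies to maps $\Psi=\Psi_1+\Psi_2$ from an open subset $\O$ of a Banach space to another Banach space, where $\Psi_1$ is an oriented $\mc C^1$ Fredholm map of index zero, $\Psi_2$ is continuous and locally compact, and $\Psi^{-1}(0)$ is compact. It has the following properties.
\begin{enumerate}
\item[(D1)] The integer $\deg(\Psi,\O)$ is additive and satisfies excision.
\item[(D2)] It is invariant under oriented homotopies of the same form whose zero set in $[0,1]\times\O$ is compact.
\item[(D3)] If $\Psi_2$ takes values in a finite dimensional subspace $Z$ to which $\Psi_1$ is transverse, it is the Brouwer degree of $\Psi:\Psi_1^{-1}(Z)\to Z$, for the orientation induced by $\Psi_1$.
\item[(D4)] If $\Psi_1$ is a linear isomorphism with its natural orientation, it is the Leray--Schauder degree of $\Psi_1^{-1}\Psi$.
\end{enumerate}
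On a convex domain, every Fredholm map or homotopy of index zero has exactly two orientations, and they give opposite degrees. We also recall that locally compact perturbations of $\mc C^1$ Fredholm maps are locally proper.

\subsection{The class of a zero set}
Let $B\subset\O$ and let $g:\O\to\T$ be continuous, with $g\neq-1$ on $B$. For a $1$-chain $c$, denote by $2\pi\var(g,c)$ the increment of the argument of $g$ along $c$. The integer
\[
\langle g,c\rangle:=\var(g,c)-\tfrac1{2\pi}(\Arg g)(\p c),\qquad c\in H_1(\O,B),
\]
is the value on $c$ of the pull-back of the generator of $H^1(\T,\T\setminus\{-1\})$.

Now let $\O$ be an oriented $(n+1)$-manifold, $f:\O\to\R^n$ continuous, and $B\subset\O$ open with $f^{-1}(0)\setminus B$ compact. Let $\mu$ be the fundamental class of $\O$ along this compact set and $\tau$ the generator of $H^n(\R^n,\R^n\setminus\{0\})$. We define
\[
[f]:=f^*\tau\frown\mu\in H_1(\O,B).
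\]
If $f$ is smooth and $0$ is a regular value, this is the class of the oriented curve $f^{-1}(0)$. It is natural under inclusions of open pairs. The following facts are standard. The first two express that $\tau$ is multiplicative, and the third is Lefschetz duality \cite[Ch.~6]{Sp}, \cite[Ch.~VIII]{Do}.
\begin{enumerate}
\item[(Z1)] $\langle g,[f]\rangle$ is the Brouwer degree of $(\Arg(-g),f)$ on $\{g\neq1\}$.
\item[(Z2)] If $\O\subset\R\times\R^n$ is open and $u-f(\l,u)$ takes values in $\R^m\subset\R^n$, then $[f]$ is the image of the class of $f:\O\cap(\R\times\R^m)\to\R^m$.
\item[(Z3)] For closed subpolyhedra $A'\subset A$ of an open set $\O\subset\R^{n+1}$, and any coefficients, there are natural isomorphisms $H^q_c(A,A')\cong H_{n+1-q}(\O\setminus A',\O\setminus A)$. If $f^{-1}(0)\cap A$ is compact and misses $A'$, then $f^*\tau\in H^n_c(A,A')$ corresponds to $[f]$.
\end{enumerate}

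The next lemma is a version of Hopf's extension theorem.

\begin{lemma}\label{le:hopf}
Let $n\geq2$ and let $B\subset N\subset\O$ be open subsets of $\R^{n+1}$ such that every component of $\O$ meets $N$. Let $f:\O\to\R^n$ be continuous, with $f^{-1}(0)\setminus B$ compact. Suppose that $c\in H_1(N,B)$ is mapped to $[f]\in H_1(\O,B)$. Then there is a continuous $f'$, equal to $f$ outside a compact subset of $\O$, whose zeros lie in $N$ and such that $[f']=c$.
\end{lemma}

\begin{proof}
Only finitely many components of $\O$ are involved, so we may assume that $\O$ is connected. Consider the closed subpolyhedra $A'\subset A$ of $\O$ such that $A'\supset\O\setminus N$, $A\supset\O\setminus B$ and $f^{-1}(0)\cap A$ is compact. The pairs $(\O\setminus A',\O\setminus A)$ form a directed family which exhausts $(N,B)$. Since homology has compact supports, we may assume that $(N,B)$ is one of them, with $N\neq\emptyset$. Triangulate $\O$ so that $A$ and $A'$ are subcomplexes.

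We will alter $f$ on finitely many simplices, each time extending the result over the finitely many simplices which contain them. This does not change $f^*\tau\in H^n_c(A)$.

As $\R^n\setminus\{0\}$ is $(n-2)$-connected, we can first remove the zeros from the $(n-1)$-skeleton of $A$. Then $f^*\tau$ is represented by the finite cocycle $o(f)$ whose value on an $n$-simplex is the degree of $f$ on it. By (Z3), $c$ corresponds to a finite $n$-cocycle $\gamma$ of $A$ vanishing on $A'$, and $o(f)-\gamma$ is the coboundary of a finite cochain. Altering $f$ inside an $(n-1)$-simplex by a generator of $\pi_{n-1}(\R^n\setminus\{0\})=\Z$ changes $o(f)$ by plus or minus the coboundary of that simplex. Hence we can arrange that $o(f)=\gamma$. Now $f$ has degree zero on each $n$-simplex of $A'$, and we remove its zeros from these simplices.

The obstruction to removing the zeros from all of $A'$ is a finite $(n+1)$-cocycle with values in $\pi:=\pi_n(\R^n\setminus\{0\})$. By (Z3),
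\[
H^{n+1}_c(A';\pi)\cong H_0(\O,N;\pi)=0.
\]
So it can be killed by altering $f$, without creating zeros, inside finitely many $n$-simplices of $A'$. We obtain $f'$ with no zeros in $A'$ and $o(f')=\gamma$. By (Z3), $[f']=c$.
\end{proof}

\section{Global bifurcation theory}\label{s4}

\noindent In this section $\F$ is admissible and $S=S(\F)$. Multiplication by $\mf P^{-1}$ changes neither $S$, nor $E$, nor the parity, so we take $\mf P=I$. Note that $\LL(\l)-D_u\F_1(\l,0)$ is compact, being the derivative at $0$ of the locally compact map $\F_2(\l,\cdot)$.

\begin{lemma}\label{le:lc}
The map $\widehat S\to\F^{-1}(0)$, $(\l,r,v)\mapsto(\l,rv)$, is proper. Hence $\widehat S$ is locally compact, and it is boundedly compact if $\F$ is proper on closed bounded sets.
\end{lemma}

\begin{proof}
Let $(\l_j,r_j,v_j)\in\widehat S$ and suppose that $(\l_j,r_jv_j)\to(\l,u)$. If $u\neq0$, the sequence converges in $S$. If $u=0$, then $\LL(\l_j)v_j\to0$ by (F1), so a subsequence converges to a point of $E$. Finally, $\F^{-1}(0)$ is locally compact because $\F$ is locally proper.
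\end{proof}

\begin{theorem}[\textbf{Global bifurcation}]\label{th:global}
For every admissible map $\F$, the set $\widehat S$ carries a flow.
\end{theorem}

\begin{proof}
Orient the Fredholm map $(\l,u)\mapsto(\l,\F_1(\l,u))$. Given $g\in\mc G(\widehat S)$, extend $g|_S$ to a $\T$-valued map on an open neighborhood of $S$ in $Y$, and set
\begin{equation}\label{eq:w}
w(g):=\deg\big((\Arg(-g),\F),\{g\neq1\}\big).
\end{equation}
This map is a locally compact perturbation of $(\l,\F_1)$, and its zero set is the compact set $S\cap\{g=-1\}$. By excision and a linear homotopy in the first component, $w(g)$ does not depend on the extension.

\emph{Step 1: $w$ is a homomorphism.} Extend $g_1$ and $g_2$ to a common neighborhood $N$ of $S$, and let $B:=\{\operatorname{Re}g_1>0,\ \operatorname{Re}g_2>0\}$. The compact set $S\setminus B$ has an open neighborhood $W$, with $\overline W\subset N$, such that $\F$ is proper on $\overline W$, $\F_2(\overline W)$ is relatively compact, and $\F_1$ is transverse on $W$ to a finite dimensional subspace $V_0$. By properness, $\|\F\|\geq\eta>0$ on $\p W\setminus B$.

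After enlarging $V_0$, approximate $\F_2$ on $\overline W$, within $\eta/2$, by a $V_0$-valued map $\F_2'$. The zeros outside $B$ of the linear homotopy from $\F$ to $\F_1+\F_2'$ form a compact subset of $[0,1]\times W$. Let $f$ be the restriction of $\F_1+\F_2'$ to the oriented manifold $\O:=W\cap\F_1^{-1}(V_0)$. By (D1)--(D3) and (Z1),
\[
w(g)=\langle g,[f]\rangle\quad\text{for } g\in\{g_1,g_2,g_1g_2\},
\]
where $[f]\in H_1(\O,B\cap\O)$. Since $\Arg(g_1g_2)=\Arg g_1+\Arg g_2$ on $B$, we get $w(g_1g_2)=w(g_1)+w(g_2)$.

\emph{Step 2: reduction to the linear problem.} The functions $f\in\mc C_c(\widehat S,\R)$ vanishing on $E$ form a divisible group, so $w(e^{2\pi i f})=0$ for all of them. Thus it suffices to verify \eqref{eq:flow} for one extension $f$ of the characteristic function $1_A$ of each compact open subset $A$ of $E$.

Regard $E$ as a subset of $\R\times\Sp$. Take an open set $D\subset(-R,R)\times\Sp$ with $A=D\cap E=\overline D\cap E$. Then $\|\LL(\l)v\|\geq\eta>0$ on $\p D$. Let $M_1$ be a $\mc C^1$ path of isomorphisms, uniformly close to $M$ on $[-R,R]$, and put
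\[
\F^t(\l,u):=(1-t)\F(\l,u)+tM_1(\l)(u-C(\l)u),\qquad t\in[0,1].
\]
If $M_1$ is close enough to $M$ and $\delta>0$ is small, the following assertions hold for $|\l|\leq R$ and $\|u\|\leq\delta$.
\begin{itemize}
\item $(1-t)D_u\F_1+tM_1$ is Fredholm of index zero, since it differs from $M$ by a compact operator plus a small one.
\item The homotopy is proper, by local properness near $u=0$.
\item $\|\F^t(\l,u)-\LL(\l)u\|\leq\eta\|u\|/2$. So $\F^t(\l,rv)\neq0$ if $r>0$ and $(\l,v)\in\p D$.
\end{itemize}
Define $f:=\max\{1-r/\delta,0\}$ if $(\l,v)\in D$, and $f:=0$ otherwise. Then $f\in\mc C_c(\widehat S,\R)$ and $f|_E=1_A$. Since $\Arg(-e^{2\pi i f})=2\pi(f-\frac12)$ where $0<f<1$,
\[
w(e^{2\pi i f})=\deg\big((\tfrac\delta2-\|u\|,\F),\ \{(\l,v)\in D,\ 0<r<\delta\}\big).
\]
Deform $\F$ through $\F^t$, and then $M_1(\l)$ into $M_1(0)$ through $M_1(t\l)$. Finally, move the radius $\delta/2$ to $1$. By (D2) and (D4), $w(e^{2\pi i f})=\pm d(A)$, where $d(A)$ is the Leray--Schauder degree of
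\[
\Psi(\l,u):=(1-\|u\|,\ u-C(\l)u)
\]
in a small neighborhood of its set of zeros $A\subset\R\times\Sp$.

The sign comes from orienting the homotopies on the convex set $\{|\l|<R,\ \|u\|<\delta\}$. Since the same $R$, $M_1$ and $\delta$ serve for any two given sets $A$, a single sign serves for all of them. Reversing the orientation if necessary, it is $+$. We note for later use that it is $+$ for the natural orientation when $\F_1(\l,u)=u$ and $M=I$.

\emph{Step 3: $d(A)=\PP(1_A)$.} By additivity, $d$ extends to a homomorphism on $\mc C_c(E,\Z)$. As $\Psi$ commutes with the isomorphism $(\l,u)\mapsto(\l,-u)$, $d$ is invariant under $v\mapsto-v$. Therefore, with the notation of \eqref{eq:P},
\[
2d(h)=\sum_jm_j\,d\big(E\cap\{a_j<\l<b_j\}\big).
\]
For $a<b$ outside $\Sigma$, replace the first component of $\Psi$ by
\[
(1-t)(1-\|u\|)+t(\l-a)(\l-b)
\]
on a strip slightly wider than $[a,b]\times U$. All the zeros of this homotopy satisfy $a\leq\l\leq b$ and $\|u\|\leq1$. For $t=1$ the only zeros are $(a,0)$ and $(b,0)$, with indices $-\e(a)$ and $\e(b)$. Hence $d(E\cap\{a<\l<b\})=\e(b)-\e(a)$, and so $d=\PP$.
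\end{proof}

\begin{corollary}[\textbf{Directional sum formula}]\label{co:sum}
If $Q$ is a compact open subset of $\widehat S$, then $\PP(1_{Q\cap E})=0$. In particular, if $\Sigma$ is discrete and $\mf C$ is a compact component of $\widehat S$, then
\[
\sum_{\l\in\Sigma}m(\l)\PP(\l)=0,
\]
where $m(\l)$ equals $2$, $1$ or $0$ according as $\mf C$ contains all, exactly one, or none of the unit eigenvectors of $\LL(\l)$.
\end{corollary}

\begin{proof}
Take $f=1_Q$ in \eqref{eq:flow}, so that $e^{2\pi i f}=1$. For the second assertion, recall that a compact component of a locally compact Hausdorff space has a basis of compact open neighborhoods. Choose one which misses the closed set $E\setminus\mf C$.
\end{proof}

This contains \cite[Th.~5.9]{LS}. That theorem concerns a compact component of $S\cup(\Lambda\times\{0\})$, where $\Lambda\supset\Sigma$ is a locally finite union of disjoint closed intervals. Take a compact open neighborhood of the component which meets no further interval, and let $Q$ be its preimage in $\widehat S$. By \eqref{eq:P}, $\PP(1_{Q\cap E})$ is twice the sum of the parities of the intervals met by the component.

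\section{Unilateral bifurcation}\label{s5}

\noindent Let $\F$ be admissible and $\mc S:=S(\F)\cup(\Sigma\times\{0\})$. A subset of $\mc S$ is said to \emph{emanate from $(\l_0,0)$ in the direction} $\varphi$ if it contains a sequence $(\l_j,u_j)\to(\l_0,0)$ with $u_j\neq0$ and $u_j/\|u_j\|\to\varphi$.

\begin{theorem}[\textbf{Unilateral alternative}]\label{th:uni}
Let $\l_0$ be an isolated point of $\Sigma$ such that $\PP(\l_0)\neq0$ and $\ker\LL(\l_0)$ is spanned by $\varphi_0\in\Sp$. For each $\nu\in\{-,+\}$, there is a component $\mathscr C^\nu$ of $\mc S\setminus\{(\l_0,0)\}$ which emanates from $(\l_0,0)$ in the direction $\nu\varphi_0$ and satisfies one of the following alternatives:
\begin{enumerate}
\item[{\rm(i)}] The closure of $\mathscr C^\nu$ is not compact.
\item[{\rm(ii)}] $\mathscr C^\nu$ also emanates from $(\l_0,0)$ in the direction $-\nu\varphi_0$.
\end{enumerate}
\end{theorem}

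\begin{proof}
Let $\mc S^*$ be obtained from $\widehat S$ by identifying the points of $E$ with the same $\l\neq\l_0$. It is $\mc S$ with $(\l_0,0)$ split into the two points $p_\pm:=(\l_0,0,\pm\varphi_0)$. By Lemma \ref{le:lc}, it is locally compact and the maps $\widehat S\to\mc S^*\to\mc S$ are proper.

Suppose that a compact open subset of $\mc S^*$ contains $p_\nu$ but not $p_{-\nu}$. Let $Q\subset\widehat S$ be its preimage and $h:=1_{Q\cap E}$. Then $m_h(\l_0)=1$, while $m_h$ is even elsewhere. So $\PP(h)$ is odd, contradicting Corollary \ref{co:sum}.

Thus the closed sets $\{p_\nu\}$ and $\{p_{-\nu},\infty\}$ cannot be separated by an open and closed subset of the compact space $\mc S^*\cup\{\infty\}$. In this situation, there is a connected subset of the complement of these two sets whose closure meets both (see \cite{Al}). Let $\mathscr C^\nu$ be the component which contains it.
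\end{proof}

In case (ii), $\mathscr C^\nu$ meets both sides of $\R\times Z$ for every closed complement $Z$ of $\ker\LL(\l_0)$. So it contains a point $(\l_1,0)$ with $\l_1\neq\l_0$, or a point $(\l,z)$ with $z\in Z\setminus\{0\}$. Hence the three alternatives of \cite[Ths.~9.4, 9.5]{LS} hold without the additional assumptions made there.

\section{The converse of the global theorem}\label{s6}

\noindent The main result of the paper is the following.

\begin{theorem}[\textbf{Characterization of the solution sets}]\label{th:conv}
Let $\LL\in\mc C(\R,\Phi_0(U,V))$ and $S\subset\R\times(U\setminus\{0\})$. The following assertions are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $S=S(\F)$ for an admissible map $\F$ which is proper on closed bounded sets.
\item[{\rm(b)}] $\widehat S$ is boundedly compact and carries a flow.
\item[{\rm(c)}] $S=S(\F)$ for a semilinear map $\F(\l,u)=\LL(\l)u+\mf N(\l,u)$.
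\end{enumerate}
\end{theorem}

We already know that (c) implies (a) and that (a) implies (b). For the rest of the section we assume (b), write $K:=\widehat S$, and fix a flow $w$ on $K$. Starting from the linear map, we will push its zeros into smaller and smaller neighborhoods of $K$. The flow supplies the homology classes which allow this process to continue.

The change of variable $u\mapsto M(\l)u$ induces a homeomorphism between the corresponding spaces $X$. It preserves bounded sets, the antipodal map and $\e$. By Lemma \ref{le:par}, we may therefore assume that $V=U$, $M=I$ and $\LL=I-C$, where the ranges of $C(\l)$ lie in a fixed finite dimensional subspace for bounded $\l$. We assume $\dim U\geq2$ until the last paragraph of the section.

\subsection{A sequence of neighborhoods}
Add to $X$ a point $\infty$ whose neighborhoods are the complements of the bounded sets. The space $X^\infty$ is metrizable, and $K^\infty:=K\cup\{\infty\}$ and $E^\infty:=E\cup\{\infty\}$ are compact. All neighborhoods will be open. Every point of $X^\infty$ has a basis of neighborhoods with connected trace on $Y$. Hence $X^\infty$ is locally connected and its connected open sets have connected traces.

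The homology of an open subset of $X^\infty$ will mean that of its trace on $Y$. This is also the homology of its trace on $X$, since compact sets can be pushed slightly in the direction of increasing $r$.

\begin{lemma}\label{le:ML}
Every neighborhood $B$ of $E^\infty$ contains another one, $B'$, such that $H_1(B'')$ and $H_1(B')$ have the same image in $H_1(B)$ for all neighborhoods $B''\subset B'$ of $E^\infty$.
\end{lemma}

\begin{proof}
Take $R$ such that $P_0:=\{|\l|\geq R\text{ or }r\geq R\}\subset B$. Let $E_\mu:=\Sp\cap\ker\LL(\mu)$ and let $\Pi$ be a projection onto $\ker\LL(\mu)$. The sets $\{v\in\Sp:\|v-\Pi v\|<\eta\|\Pi v\|\}$, $\eta>0$, form a basis of neighborhoods of $E_\mu$ which deformation retract onto it. Each of them contains $E_\l$ for $\l$ near $\mu$. By Cousin's lemma, there are a partition $-R=t_0<\dots<t_m=R$, points $\mu_j\in[t_{j-1},t_j]$, neighborhoods $D_j$ of $E_{\mu_j}$ of this form, and $\delta\in(0,R)$, such that
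\[
E\cap\{t_{j-1}\leq\l\leq t_j\}\subset P_j:=[t_{j-1},t_j]\times[0,\delta)\times D_j\subset B.
\]
For $0\leq j\leq m$, every loop in $P_j$ can be deformed within $P_j$ into any prescribed neighborhood of $E^\infty$.

Consider the walls $W_j:=\{t_j\}\times[0,R]\times\Sp$. The set $\Xi:=E\cap\bigcup_jW_j$ has finitely many path components. Choose $B'$ with the following properties.
\begin{enumerate}
\item $B'\cap([t_{j-1},t_j]\times[0,R]\times\Sp)\subset P_j$ for $1\leq j\leq m$.
\item For $0\leq j\leq m$, any two points of $\Xi$ joined by a path in $B'\cap P_j$ are joined by a path in $B''\cap P_j$ for every neighborhood $B''$ of $E^\infty$.
\item Every point of $B'\cap W_j$ is joined to $\Xi$ by a path in $B'\cap W_j$.
\end{enumerate}
Properties (1) and (2) hold for all sufficiently small $B'$; the second because a decreasing family of equivalence relations on a finite set stabilizes. Property (3) is then achieved by deleting closed subsets of the walls.

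A loop in $B'\cap X$ can be perturbed so that it meets the walls finitely many times. Cut it at these points and use (3) to join them to $\Xi$. By (1), the loop is homologous to a sum of paths $\gamma_i$, each lying in some $B'\cap P_j$ and either closed or with its ends in $\Xi$. By (2), each non-closed $\gamma_i$ differs from a path in $B''$ by a loop in $P_j$. Thus the original loop is homologous in $B$ to a cycle in $B''$ plus loops in the sets $P_j$. Hence it is homologous in $B$ to a cycle in $B''$.
\end{proof}

Set $N_0=N_1=B_0=B_1:=X^\infty$. We claim that there are neighborhoods $N_k$ of $K^\infty$ and $B_k\subset N_k$ of $E^\infty$ such that, for $k\geq0$:
\begin{enumerate}
\item[(N1)] $\overline{N}_{k+1}\subset N_k$, $\overline B_{k+1}\subset B_k$, and the $N_k$ form a basis of neighborhoods of $K^\infty$.
\item[(N2)] Every component of $N_k$ meets $K^\infty$.
\item[(N3)] $H_1(B_{k+1})$ and $H_1(B_{k+2})$ have the same image in $H_1(B_k)$.
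\item[(N4)] With $\mc H_k:=H_1(N_k,B_k)$, the map $\mc H_{k+1}\to\mc H_k$ factors through a finitely generated abelian group $\mc A_k$.
\end{enumerate}
Indeed, given $(N_k,B_k)$ with $k\geq1$, take $B'$ as in Lemma \ref{le:ML}, with $\overline{B'}\subset B_k$. Cover the compact set $K^\infty\setminus B'\subset Y$ by finitely many open balls of $\R\times U$ contained in $N_k\cap Y$, each of them contained in $B_k$ or disjoint from $B'$. Let $O$ be their union and $O'$ the union of those contained in $B_k$. By excision, the map $H_1(B'\cup O,B')\to\mc H_k$ factors as
\[
H_1(B'\cup O,B')\cong H_1(O,O\cap B')\to\mc A_k:=H_1(O,O')\to\mc H_k.
\]
The group $\mc A_k$ is finitely generated, because $O$ and $O'$ are finite unions of convex open sets. Now take a small neighborhood $N_{k+1}\subset B'\cup O$ of $K^\infty$, discard its components which miss $K^\infty$, and set $B_{k+1}:=B'\cap N_{k+1}$. For $k=0$, (N3) holds because every loop can be pushed towards $\infty$, and (N4) is trivial.

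\begin{lemma}\label{le:ck}
There are classes $c_k\in\mc H_k$ such that $c_{k+1}$ is mapped to $c_k$ and
\begin{equation}\label{eq:bd}
h(\p c_k)=\PP(h|_E)
\end{equation}
for every locally constant $h:B_k\to\Z$ with $h(\infty)=0$.
\end{lemma}

\begin{proof}
Let $\alpha\in\operatorname{Hom}(\mc H_k,\Z)$. Say that a continuous $g:N_k\cap Y\to\T$ \emph{represents} $\alpha$ if $g=1$ on the trace of some neighborhood $B\subset B_k$ of $E^\infty$ and $\langle g,c\rangle=\alpha(c)$ for all $c\in H_1(N_k,B)$.

Such a map exists. Since $\T$ is a $K(\Z,1)$, some $g_0:N_k\cap Y\to\T$ induces $\alpha$ on $H_1(N_k)$. As $\alpha$ vanishes on the loops of $B_k$, we can write $g_0=e^{2\pi i\phi}$ on $B_k\cap Y$. After adding suitable integers to $\phi$ on the components of $B_k$, we have $\alpha(c)=\var(g_0,c)-\phi(\p c)$ on $\mc H_k$. Let $\beta$ be a cut-off function supported in $B_k$ and equal to $1$ on $B_{k+1}$. Then $g_0e^{-2\pi i\beta\phi}$ represents $\alpha$.

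A representative $g$ determines an element of $\mc G(K)$. Two representatives differ by a factor $e^{2\pi i\psi}$ with $\psi=0$ near $E^\infty$, on which $w$ vanishes by \eqref{eq:flow}. So $w_k(\alpha):=w(g)$ defines homomorphisms $w_k:\operatorname{Hom}(\mc H_k,\Z)\to\Z$, compatible with the maps $\mc H_{k+1}\to\mc H_k$.

Let $\iota_k:\mc H_{k+1}\to\mc A_k$ be the map of (N4). Consider the set
\[
\mc X_k:=\{a\in\mc A_k:\ \alpha(a)=w_{k+1}(\alpha\circ\iota_k)\text{ for all }\alpha\in\operatorname{Hom}(\mc A_k,\Z)\}.
\]
As $\mc A_k$ is finitely generated, $\mc X_k$ is a coset of its torsion subgroup. So it is finite and non-empty. The composition $\mc A_{k+1}\to\mc H_{k+1}\to\mc A_k$ sends $\mc X_{k+1}$ into $\mc X_k$. By K\"onig's lemma, there is a compatible sequence $a_k\in\mc X_k$. Its images $c_k\in\mc H_k$ are compatible, and $\alpha(c_k)=w_k(\alpha)$ for all $\alpha$.

Finally, $c\mapsto h(\p c)$ is represented by $e^{2\pi i\beta h}$. So \eqref{eq:bd} follows from \eqref{eq:flow}.
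\end{proof}

\subsection{Moving the zeros}
A continuous map $\F:\R\times U\to U$ will be called \emph{elementary} if $\F(\l,u)-\LL(\l)u$ has bounded finite dimensional range and vanishes both for small $\|u\|$ and for large $|\l|+\|u\|$. Such a map is semilinear, and $S(\F)\setminus B$ is compact for every neighborhood $B$ of $E^\infty$.

Let $N\supset B\cup S(\F)$ be open. By a \emph{slice} we mean a set $(-R,R)\times U_0$ containing $S(\F)\setminus B$, where $2\leq\dim U_0<\infty$ and $u-\F(\l,u)\in U_0$ for all $u\in U$ and $|\l|<R$. It contains all the zeros of $\F$ with $|\l|<R$. The restriction of $\F$ to the part of $N\cap Y$ in a slice has a class as in Section \ref{s3}. Its image
\[
[\F]\in H_1(N,B)
\]
does not depend on the slice, by (Z2).

Let $h$ and $\beta$ be as in Lemma \ref{le:ck} and its proof, and let $g:=e^{2\pi i\beta h}$. By (Z1) and (D3), $h(\p[\F])=\langle g,[\F]\rangle$ is the degree \eqref{eq:w} for the map $\F$. By Theorem \ref{th:global}, it equals $\PP(h|_E)$. The functions $h$ separate the elements of $H_0(B_k)$ whose coefficients add up to zero. Hence \eqref{eq:bd} gives
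\begin{equation}\label{eq:same}
\p[\F]=\p c_k\quad\text{in } H_0(B_k),\quad\text{for all $k$ and all elementary }\F.
\end{equation}

\begin{lemma}\label{le:seq}
There are elementary maps $\F^{(k)}$, $k\geq1$, such that $S(\F^{(k)})\subset N_k$, $[\F^{(k)}]=c_k$ in $\mc H_k$, and $\F^{(k+1)}=\F^{(k)}$ on $Y\setminus N_{k-1}$.
\end{lemma}

\begin{proof}
Since $\mc H_1=0$, we can take $\F^{(1)}(\l,u):=\LL(\l)u$. Suppose that $\F=\F^{(k)}$ has been constructed, and consider
\[
z:=[\F]-c_{k+1}\in H_1(N_k,B_{k+1}).
\]
Its image in $\mc H_k$ is zero, so it comes from $H_1(B_k,B_{k+1})$. By \eqref{eq:same} its boundary is zero, so it comes from $H_1(B_k)$. By (N3), a cycle in $B_k$ is homologous in $B_{k-1}$ to a cycle in $B_{k+1}$. Therefore
\begin{equation}\label{eq:eq}
[\F]=c_{k+1}\quad\text{in } H_1(N_{k-1},B_{k+1}).
\end{equation}

The homology of open subsets of a normed space can be computed with affine simplices. So, in a large enough slice, $c_{k+1}$ is represented and \eqref{eq:eq} holds. Cover $S(\F)\setminus B_{k+1}$ by finitely many balls contained in $N_{k-1}\cap Y$. By (N2), their centers can be joined to $N_{k+1}$ by polygonal paths in $N_{k-1}\cap Y$. Enlarge the slice so that it contains these paths.

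In the part of $N_{k-1}\cap Y$ lying in the slice, let $\O$ be the union of the components which meet $N_{k+1}$. It contains all the points of $S(\F)$ with $|\l|<R$. By Lemma \ref{le:hopf}, there is a continuous $\phi:\R\times U_0\to U_0$, with compact support in $\O$, such that the zeros of $\F+\phi$ in $\O$ lie in $N_{k+1}$ and have class $c_{k+1}$.

Let $\Pi$ be a projection of $U$ onto $U_0$. Let $\beta$ be a cut-off function equal to $1$ on the support of $\phi$, whose own support is bounded, stays away from $u=0$, and lies in $N_{k-1}\cap\{|\l|<R\}$. Set
\[
\F^{(k+1)}(\l,u):=\F(\l,u)+\beta(\l,u)\phi(\l,\Pi u).
\]
This map is elementary. Its non-trivial zeros with $|\l|<R$ lie in the slice, where it equals $\F+\phi$. Those with $|\l|\geq R$ are zeros of $\F$, and so they lie in $B_{k+1}$. Thus it has the required properties.
\end{proof}

\subsection{Passing to the limit}
The limit of the maps $\F^{(k)}$ is only defined outside $K$. It remains to damp it near $K$ without losing compactness.

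\begin{proof}[Proof of Theorem \ref{th:conv}]
For $x=(\l,r,v)\in X\setminus N_k$, set $G(x):=\F^{(k+1)}(\l,rv)/r$ if $r>0$, and $G(x):=\LL(\l)v$ if $r=0$. By Lemma \ref{le:seq} and (N1), this defines a continuous map $G:X\setminus K\to U\setminus\{0\}$.

The bounded sets $\Delta_k:=N_k\setminus\overline N_{k+2}$, $k\geq1$, form a locally finite open cover of $X\setminus K$ in which only consecutive sets overlap. Since the maps $\F^{(k)}$ are elementary, there are increasing finite dimensional subspaces $U_k$, numbers $t_k\in(0,1]$ and radii $r_k\downarrow0$ such that, on $\Delta_k$,
\[
v-G(x)\in U_k,\qquad t_k\|G(x)\|\leq\tfrac1k,\qquad G(x)=\LL(\l)v\ \text{ if } r\leq2r_k.
\]
As $K$ is separable, we may also assume that $\dist(v,U_k)\to0$ for every $(\l,r,v)\in K$.

There is a continuous retraction $\rho_k:U\to U_k$ with $\|y-\rho_k(y)\|\leq2\dist(y,U_k)$. To obtain it, average the points $a\in U_k$ with a partition of unity on $U\setminus U_k$ subordinate to the sets $\{y:\|y-a\|<2\dist(y,U_k)\}$. On $\Delta_k$,
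\begin{equation}\label{eq:small}
\|v-\rho_k(v-t_kG(x))\|\leq\tfrac3k+2\dist(v,U_k).
\end{equation}
Let $\theta_k:[0,\infty)\to[0,1]$ be continuous, with $\theta_k=0$ on $[0,r_k]$ and $\theta_k=1$ on $[2r_k,\infty)$. Let $\{\beta_k\}$ be a partition of unity subordinate to $\{\Delta_k\}$. Define
\[
G_k:=\theta_k(r)\big[v-\rho_k(v-t_kG)\big]+(1-\theta_k(r))G,\qquad
\widetilde G:=\sum_k\beta_kG_k\quad\text{on } X\setminus K,
\]
and $\widetilde G:=0$ on $K$. On $\Delta_k$, the map $v-G_k$ is bounded and $U_k$-valued. Moreover, $G_k$ is a positive multiple of $G$ wherever $v\in U_k$.

\emph{The zero set of $\widetilde G$ is $K$.} Suppose that $\beta_kG_k+\beta_{k+1}G_{k+1}=0$ at some $x\notin K$, with $\beta_k>0$ and $\beta_k+\beta_{k+1}=1$. Then $v\in U_{k+1}$, so $\beta_{k+1}G_{k+1}=sG$ with $s\geq0$. Modulo $U_k$ the equation becomes $(\beta_k+s)v=0$, whence $v\in U_k$. Then $\widetilde G(x)$ is a positive multiple of $G(x)\neq0$, a contradiction.

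\emph{$\widetilde G$ is continuous.} If $x\notin K$ tends to $x_0\in K$, the indices $k$ with $x\in\Delta_k$ tend to infinity. So the first term of $G_k$ tends to zero by \eqref{eq:small}. The second term occurs only for $r<2r_k$, where $G=\LL(\l)v$. If this happens along a sequence, then $x_0\in E$ and $\LL(\l)v\to0$.

\emph{Compactness and linearization.} By (N1), every bounded sequence in $X$ has a subsequence which either converges to a point of $K$ or stays outside a fixed $N_k$. Outside $N_k$, the map $v-\widetilde G$ is bounded and $U_k$-valued, and $\widetilde G=\LL(\l)v$ for $r\leq r_k$. Together with the continuity of $\widetilde G$, this shows that $v-\widetilde G$ is completely continuous. It also shows that $\widetilde G(x)-\LL(\l)v\to0$ as $r\to0$, uniformly for bounded $\l$ and $v\in\Sp$.

Therefore $\F(\l,rv):=r\widetilde G(\l,r,v)$ is semilinear and $S(\F)=S$.

Finally, suppose that $\dim U=1$. Then $X$ consists of two half-planes and $\e=\operatorname{sign}\LL$. If $(a,0,v)$ and $(b,0,v)$, $a<b$, lie in the same component of $X\setminus K$, they are joined there by a simple polygonal arc meeting $r=0$ only at its ends. The part $Q$ of $K$ enclosed by this arc is compact and open in $K$, and \eqref{eq:flow} with $f=1_Q$ gives $\e(a)=\e(b)$. So the sign of $\LL(\l)v$ on $r=0$ extends to a locally constant $s:X\setminus K\to\{-1,1\}$. By Tietze's theorem, there is a continuous $\rho\geq0$ on $X$ which vanishes exactly on $K$ and equals $|\LL(\l)|$ on $r=0$. It suffices to take $\widetilde G:=s\rho$.
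\end{proof}

\section{Smooth nonlinearities and an example}\label{s7}

\noindent An eigenvalue $\l_0$ is called \emph{simple} if $\ker\LL(\l_0)$ is spanned by a vector $\varphi_0$ such that $\LL'(\l_0)\varphi_0$ is not in the range of $\LL(\l_0)$. This is the condition of Crandall and Rabinowitz \cite{CR}.

\begin{theorem}\label{th:smooth}
Let $\F_0\in\mc C^\infty(\R\times\R^n,\R^n)$ vanish for $u=0$, and suppose that all the eigenvalues of $\LL=D_u\F_0(\cdot,0)$ are simple. Let $S$ be a closed subset of $Y$ which coincides with $S(\F_0)$ near $\R\times\{0\}$. Then $\widehat S$ carries a flow if and only if $S=S(\F)$ for some $\F\in\mc C^\infty(\R\times\R^n,\R^n)$ equal to $\F_0$ near $\R\times\{0\}$.
\end{theorem}

\begin{proof}
One implication is Theorem \ref{th:global}. Suppose that $\widehat S$ carries a flow. It is closed in $X$, and so boundedly compact. Let $\widetilde G$ be as in Section \ref{s6}.

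With the Euclidean norm, $G_0:=\F_0(\l,rv)/r$ is smooth on $X$. At the points of the discrete set $E$, its derivative with respect to $y:=(\l,v)$ is invertible. So $\widehat S$ is a graph $y=y(r)$ near each of them. Straightening these arcs, we obtain a homeomorphism $\Phi$ from $(\R\times\Sp)\times[0,1]$ onto a closed neighborhood of $\{r=0\}$, equal to the identity for $t=0$, such that both $\widetilde G\circ\Phi$ and $G_0\circ\Phi$ have zero set $E\times[0,1]$. Let $H:=\widetilde G$ outside this neighborhood, and
\[
H(\Phi(y,t)):=\begin{cases}G_0(\Phi(y,\min\{t,\frac12-t\})),&0\leq t\leq\frac12,\\[2pt]
\widetilde G(\Phi(y,2t-1)),&\frac12\leq t\leq1.\end{cases}
\]
Then $\F_*:=rH$ is continuous, equals $\F_0$ near $\R\times\{0\}$, and has zero set $Z:=S\cup(\R\times\{0\})$.

On the complement of $Z$, take a smooth map $H_1$ with $H_1\cdot\F_*>0$. Take also a smooth $\rho>0$ there such that $\rho H_1$ extends smoothly by zero to $Z$. A sum of bump functions with sufficiently small coefficients will do. Let $\beta$ be a smooth cut-off function equal to $1$ near $\R\times\{0\}$ and supported where $\F_*=\F_0$. Then $\F:=\beta\F_0+(1-\beta)\rho H_1$ vanishes on $Z$, and $\F\cdot\F_*>0$ elsewhere.
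\end{proof}

We end by comparing flows with sum formulas. Let $\mc G_0\subset\mc G(\widehat S)$ be the subgroup of the exponentials appearing in \eqref{eq:flow}. The identities $\PP(1_{Q\cap E})=0$, for compact open $Q\subset\widehat S$, say exactly that \eqref{eq:flow} defines $w$ consistently on $\mc G_0$. If $\mc G(\widehat S)/\mc G_0$ is free, then $w$ extends to a flow. By Theorem \ref{th:conv}, the directional sum formula is then the only restriction on a boundedly compact $\widehat S$. This is the case when $\widehat S$ is a locally finite graph, since the quotient embeds in $H^1_c(\widehat S)$. In general there are further restrictions.

Let $U=V=\R^3$ and $\LL(\l)=\operatorname{diag}(\l,1,1)$. Then $E$ consists of the two points $p_\pm=(0,0,\pm e_1)$, and $\PP(h)=h(p_+)+h(p_-)$. The dyadic solenoid
\[
\mathbb D:=\{(z_j)_{j\geq0}:\ z_j\in\T,\ z_{j+1}^2=z_j\}
\]
is compact and connected, and it embeds in $\R^3$. Place it in the hyperplane $\{u_1=2\}$ of $\R\times U$, with $\mathbf 1=(1,1,\dots)$ at the point $(0,2e_1)$. For $q\in\mathbb D$, set
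\[
S_q:=\{(0,te_1):t\leq2,\ t\neq0\}\ \cup\ \mathbb D\ \cup\ \{q+t(0,e_1):t\geq0\}.
\]
Near $\R\times\{0\}$ this is the solution set of the linear problem. Moreover, $\widehat S_q$ has two components, both unbounded. So, for every $q$, it is compatible with the theorems of Rabinowitz and Dancer, with \cite[Th.~5.9]{LS}, and with Corollary \ref{co:sum}.

\begin{proposition}\label{pr:sol}
If $q=(e^{2\pi i s/2^j})_{j\geq0}$ for some $s\in\R$, then $S_q=S(\F)$ for a $\mc C^\infty$ map with linear part $\LL$. Otherwise, $S_q\neq S(\F)$ for every admissible $\F$. This happens, for instance, if $q=(e^{2\pi i2^j/3})_{j\geq0}$.
\end{proposition}

\begin{proof}
In the first case $q$ is joined to $\mathbf 1$ by a path in $\mathbb D$. So $\widehat S_q$ contains two proper paths, from infinity to $p_+$ and to $p_-$. The sum of the winding numbers along them is a flow, and Theorem \ref{th:smooth} applies.

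Conversely, suppose that $\widehat S_q$ carries a flow $w$. Write $q=(e^{2\pi i\theta_j})_{j\geq0}$, so that $n_j:=2\theta_{j+1}-\theta_j\in\Z$. Let $f:=0$ on the component of $p_-$, $f:=1$ on $\mathbb D$ and on the segment from $p_+$ to $\mathbf 1$, and $f(q+t(0,e_1)):=\max\{1-t,0\}$. Define $g_j\in\mc G(\widehat S_q)$ by $g_j:=z_j$ on $\mathbb D$, $g_j:=e^{2\pi i\theta_jf}$ on the ray from $q$, and $g_j:=1$ elsewhere. Then $g_{j+1}^2g_j^{-1}=e^{2\pi i n_jf}$, and \eqref{eq:flow} gives
\[
2w(g_{j+1})-w(g_j)=n_j=2\theta_{j+1}-\theta_j.
\]
So the numbers $s_j:=\theta_j-w(g_j)$ satisfy $s_j=2s_{j+1}$. Since each $w(g_j)$ is an integer, $q=(e^{2\pi i s_0/2^j})_{j\geq0}$. By Theorem \ref{th:global}, this proves the second assertion. The last one holds because $e^{2\pi i2^j/3}$ does not tend to $1$.
\end{proof}

\end{document}
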